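\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\KK}{\mathbf K}
\newcommand{\Cpos}{\mathcal C_{>0}}
\newcommand{\Rmin}{\R_{\min}}
\newcommand{\Imin}{\mathcal{IM}}
\newcommand{\UT}{\operatorname{UToep}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\Minor}{\operatorname{Minor}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bigA}{\mathbf A}
\newcommand{\bigB}{\mathbf B}

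\title{Toeplitz parametrisations via a discrete Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finite totally positive unipotent Toeplitz matrices are parametrised by their corner minors. Rietsch, who proved this over $\R$, recently extended it to generalised Puiseux series and tropicalised it: the tropical Toeplitz matrices are the min-ideal fillings, and Lusztig's weight map parametrises them. Her proof uses mirror symmetry for the flag variety. We give an elementary proof. The rectangular minors of a Toeplitz matrix solve a Dirichlet problem on a triangular grid, with the corner minors as boundary values, and one contraction lemma solves this problem in the real, Puiseux and tropical settings. We also give short proofs of the tropical Edrei theorem, of the asymptotic formula linking it to the finite case, and of the existence of Toeplitz lifts for infinite min-ideal fillings.
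\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $c_1,c_2,\dotsc$ be real numbers, put $c_0=1$ and $c_k=0$ for $k<0$, and form the unipotent upper-triangular Toeplitz matrix $u=(c_{s-r})_{r,s}$. When $u$ is infinite, the Edrei theorem \cite{ASW,Edrei} says that its minors are all nonnegative exactly when
\[
\sum_{k\ge 0}c_kx^k=e^{\gamma x}\prod_{i\ge 1}\frac{1+b_ix}{1-a_ix}
\qquad\text{with } \gamma,a_i,b_i\ge 0,\quad \sum_i(a_i+b_i)<\infty.
\]
When $u$ has finite size $n+1$, the parameters are instead read off from the matrix. Let $\Delta_k(u)$ be the $k\times k$ minor in the top right corner, and put
\[
\Delta(u)=\operatorname{diag}\Big(\Delta_1(u),\frac{\Delta_2(u)}{\Delta_1(u)},\dotsc,\frac{\Delta_n(u)}{\Delta_{n-1}(u)},\frac1{\Delta_n(u)}\Big).
\]
Write $\UT_{n+1}(\R_{>0})$ for the set of totally positive unipotent Toeplitz matrices, and $T_{SL_{n+1}}(\R_{>0})$ for the set of positive diagonal matrices of determinant $1$.

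\begin{theorem}[\cite{R03,R06}]\label{t:real}
The map $\Delta:\UT_{n+1}(\R_{>0})\to T_{SL_{n+1}}(\R_{>0})$ is a homeomorphism.
\end{theorem}

The proof in \cite{R03} uses quantum cohomology, and the one in \cite{R06} uses mirror symmetry; see \cite{Rsurvey,CR} for recent accounts. In \cite{R25} Rietsch found tropical versions of both parametrisations and related them by a limit. The purpose of this paper is to give short, self-contained proofs of those results. We state them next, leaving some definitions to Section~\ref{s:setup}.

\subsection{}
Let $\KK$ be the field of generalised Puiseux series with complex coefficients, and $\KK_{>0}$ the semifield of series whose leading coefficient is real and positive.

\begin{mainthm}[{\cite[Theorem 1]{R25}}]\label{t:K}
The map $\Delta:\UT_{n+1}(\KK_{>0})\to T_{SL_{n+1}}(\KK_{>0})$ is a homeomorphism for the $t$-adic topology.
\end{mainthm}

Taking valuations turns $\UT_{n+1}(\KK_{>0})$ into a subset $\UT_{n+1}(\Rmin)$ of Lusztig's tropicalisation $U_+(\Rmin)$ of the unipotent group. Each reduced word $\mathbf i$ for the longest element of $S_{n+1}$ gives coordinates $M^{\mathbf i}_\alpha$ on $U_+(\Rmin)$, indexed by the set $R_+$ of positive roots. Lusztig's weight map $\mathcal L=\sum_\alpha M^{\mathbf i}_\alpha\,\alpha$ takes values in $\mathfrak h^*_\R=\{\lambda\in\R^{n+1}\mid\sum\lambda_k=0\}$.

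\begin{mainthm}[{\cite[Theorem 2]{R25}}]\label{t:trop}
On $\UT_{n+1}(\Rmin)$ the coordinates $M_\alpha=M^{\mathbf i}_\alpha$ do not depend on $\mathbf i$, and
\[
\UT_{n+1}(\Rmin)=\{(M_\alpha)\in\R^{R_+}\mid M_{\alpha+\beta}=\min(M_\alpha,M_\beta)\text{ if }\alpha,\beta,\alpha+\beta\in R_+\}.
\]
The map $\mathcal L$ sends this set bijectively onto $\mathfrak h^*_\R$.
\end{mainthm}

Both theorems build on work of Judd \cite{Judd}, who treated dominant weights and introduced ideal fillings, and of L\"udenbach \cite{Lud}, who related those fillings to factorisations of Toeplitz matrices.

In \cite{R25}, Theorem~\ref{t:K} is deduced from Theorem~\ref{t:real}, the description of Toeplitz matrices as critical points of a superpotential \cite{R08}, and the positive critical point theorem of \cite{JR}. Continuity of the inverse needs a further result, whose proof is deferred there to a separate note. Theorem~\ref{t:trop} then requires a quiver description of Toeplitz matrices and an injectivity argument from \cite{Judd}. We use none of these inputs.

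\subsection{}
Our method is as follows. Let $D_{ij}$ be the minor of $u$ on rows $1,\dotsc,i$ and columns $j+1,\dotsc,j+i$. These minors fill a triangle $i+j\le n+1$. They equal $1$ on two of its sides and $\Delta_1,\dotsc,\Delta_n$ along the third. In the interior they satisfy
\begin{equation}\label{e:Q}
D_{ij}^2=D_{i,j-1}D_{i,j+1}+D_{i-1,j}D_{i+1,j}.
\end{equation}
So inverting $\Delta$ is a Dirichlet problem. If we solve \eqref{e:Q} for its central term and take logarithms, or valuations, we get the fixed point equation of a contraction. This gives Theorem~\ref{t:real} at once, and Theorem~\ref{t:K} after a Hensel lifting. In the tropical problem the solutions are the min-ideal fillings and the boundary values are the Lusztig weight, which gives Theorem~\ref{t:trop}.

The ingredients are known. Equation \eqref{e:Q} is a classical identity for Pad\'e tables \cite{Gragg} and is the $Q$-system of type $A$ \cite{KNS}. It is shown to characterise Toeplitz matrices in \cite[Appendix A]{R25}, as a step towards the quiver description. Contraction in a weighted maximum norm is a standard device for stochastic shortest path problems \cite{Tseng,BT}, and fixed point methods are applied to $Y$-systems in \cite{HR}. Finding first the valuations, then the leading coefficients and then the higher terms is also the plan of \cite{Judd,JR}, for the critical point equations. Our contribution is to pose the boundary value problem for \eqref{e:Q} instead, where one short lemma handles all three stages.

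\subsection{}
We turn to infinite matrices. Let $\Imin_\infty$ be the set of \emph{infinite min-ideal fillings}, that is, real arrays $(M_{ij})_{i,j\ge1}$ with
\begin{equation}\label{e:minideal}
M_{ij}=\min(M_{i+1,j},M_{i,j+1}).
\end{equation}
Such a filling is \emph{asymptotically real} if each row and column is bounded, and \emph{stable} if each row and column is eventually constant.

Let $\Omega$ be the set of pairs $(\bigA,\bigB)$ of weakly increasing sequences in $\R\cup\{\infty\}$ with $\min(A_i,B_i)<\infty$ for all $i$. Let $\Omega_\star\subset\Omega$ be given by $\sup A_i=\sup B_j$. A pair is \emph{interlacing} if every term of either sequence is at most some term of the other.

\begin{mainthm}[{\cite[Theorems 4 and 5]{R25}}]\label{t:inf}
For $(\bigA,\bigB)\in\Omega$ the array $\mathbb E(\bigA,\bigB)=(\min(A_i,B_j))_{i,j}$ lies in $\Imin_\infty$, and the following hold.
\begin{enumerate}
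\item The map $\mathbb E:\Omega_\star\to\Imin_\infty$ is a bijection. Under it, pairs of real sequences correspond to asymptotically real fillings, and interlacing pairs to stable fillings.
\item Let $(\bigA,\bigB)\in\Omega_\star$ be a pair of real sequences. Let $\lambda^{(n+1)}$ be the Lusztig weight of the truncation of $\mathbb E(\bigA,\bigB)$ to $i+j\le n+1$. Then $\lambda^{(n+1)}_i/n\to A_i$ and $-\lambda^{(n+1)}_{n+2-j}/n\to B_j$ as $n\to\infty$.
\end{enumerate}
\end{mainthm}

Finally, fix $0<\delta<1$. Let $\Cpos$ be the semifield of positive continuous functions $f$ on $(0,\delta]$ such that $t^{-F}f(t)$ has a finite positive limit at $0$ for some $F\in\R$, and put $\Val f=F$.

\begin{mainthm}[{\cite[Theorem 7]{R25}}]\label{t:lift}
The tropicalisation of $\UT_\infty(\Cpos)$ is $\Imin_\infty$.
\end{mainthm}

Our proof needs no topology on $\Cpos$. We do not treat the topological refinement \cite[Theorem~8]{R25}, nor the quiver description \cite[Theorem~3]{R25}, which our argument bypasses.

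\section{Notation and preliminaries}\label{s:setup}

\subsection{Positive structures}
Let $\RR$ be a commutative ring of characteristic $0$. Let $\RR_{>0}$ be a subsemifield, that is, a subgroup of $\RR^\times$ closed under addition. A \emph{valuation} is a map $\Val:\RR_{>0}\to\R$ taking products to sums and sums to minima.

The field $\KK$ consists of the series $\sum_{a\in\R}\kappa_at^a$ with complex coefficients that have only finitely many nonzero terms below any given exponent. The valuation of a nonzero series is its lowest exponent, and $\KK$ is complete for the ultrametric norm $\|f\|=e^{-\Val f}$, see \cite{Markwig}. Each element of $\KK_{>0}$ is uniquely of the form $e^{\ell}t^d(1+z)$ with $\ell,d\in\R$, $z\in\KK$ and $\|z\|<1$.

\subsection{Total positivity and tropicalisation}\label{s:TP}
We recall the definitions from \cite{Lusztig}. Let $U_+$ be the group of unipotent upper-triangular matrices of size $n+1$, and let $x_k(z)=I+zE_{k,k+1}$. For each reduced word $\mathbf i=(i_1,\dotsc,i_N)$ of the longest element, the chart $(z_k)\mapsto x_{i_1}(z_1)\dotsm x_{i_N}(z_N)$ maps $\RR_{>0}^N$ bijectively onto a set $U_+(\RR_{>0})$ that is independent of $\mathbf i$. The Toeplitz matrices in this set form $\UT_{n+1}(\RR_{>0})$. The coordinate $z_k$ is labelled by the positive root $s_{i_1}\dotsm s_{i_{k-1}}(\ep_{i_k}-\ep_{i_k+1})$.

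Any two reduced words are joined by commutation moves and braid moves. A commutation move swaps two coordinates together with their labels. A braid move replaces three consecutive labels $(\alpha,\alpha+\beta,\beta)$ by $(\beta,\alpha+\beta,\alpha)$, and acts on those coordinates by
\begin{equation}\label{e:braid}
(z_1,z_2,z_3)\longmapsto\Big(\frac{z_2z_3}{z_1+z_3},\ z_1+z_3,\ \frac{z_1z_2}{z_1+z_3}\Big).
\end{equation}
The set $U_+(\Rmin)$ is the quotient of $U_+(\KK_{>0})$ that remembers only the valuations $M^{\mathbf i}_\alpha$ of the coordinates, and $\UT_{n+1}(\Rmin)$ is the image of $\UT_{n+1}(\KK_{>0})$ in it.

As in \cite{R25}, the \emph{standard coordinates} $m_{ij}$, for $i,j\ge1$ and $i+j\le n+1$, are those of the chart
\begin{equation}\label{e:standard}
u=g_1g_2\dotsm g_n,\qquad g_j=x_n(m_{n+1-j,j})\dotsm x_{j+1}(m_{2j})\,x_j(m_{1j}).
\end{equation}
In the wiring diagram of this word, the $j$-th block carries wire $n+2-j$ across the wires $n+1-j,\dotsc,1$ in turn. So $m_{ij}$ has the label $\ep_i-\ep_{n+2-j}$. We write $M_{ij}=\Val(m_{ij})$.

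\subsection{Rectangular minors}
Consider the triangle
\[
\Theta=\{(i,j)\in\Z_{\ge0}^2\mid i+j\le n+1\},
\]
with interior $\Theta^\circ=\{(i,j)\in\Theta\mid i,j\ge 1,\ i+j\le n\}$ and boundary $\partial\Theta=\Theta\setminus\Theta^\circ$. Write $[i]=\{1,\dotsc,i\}$, and $\Minor^I_J$ for the minor with rows $I$ and columns $J$. For $u\in U_+$ and $(i,j)\in\Theta$ put $D_{ij}(u)=\Minor^{[i]}_{[i]+j}(u)$. The boundary values of this array are
\[
D_{i0}(u)=D_{0j}(u)=1,\qquad D_{k,n+1-k}(u)=\Delta_k(u)\quad(1\le k\le n).
\]
Call an array $D:\Theta\to\RR_{>0}$ \emph{normalised} if $D_{i0}=D_{0j}=1$ for all $i,j$. The next two statements are known, see \cite{BFZ} and \cite[Section 2 and Appendix A]{R25}. We include their proofs.

\begin{lemma}\label{l:minors}
The map $u\mapsto D(u)$ is a bijection from $U_+(\RR_{>0})$ to the set of normalised arrays, given in standard coordinates by
\begin{equation}\label{e:product}
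D_{ij}(u)=\prod_{k\le i,\ l\le j}m_{kl}.
\end{equation}
Moreover, any $u\in U_+(\RR)$ with all $D_{ij}(u)\in\RR_{>0}$ lies in $U_+(\RR_{>0})$.
\end{lemma}

\begin{proof}
The matrix $g_l$ is bidiagonal, with $m_{kl}$ in position $(k+l-1,k+l)$. By the Cauchy--Binet formula, $D_{ij}(u)$ is the sum of $\prod_l\Minor^{I_{l-1}}_{I_l}(g_l)$ over all sequences of sets from $I_0=[i]$ to $I_n=[i]+j$. In a nonzero term, step $l$ raises some elements by $1$ and fixes the others, including all those below $l$. The least element starts at $1$, so once it misses a step it can never move again. It is therefore raised exactly in steps $1,\dotsc,j$, and each time it pushes the whole interval along. This leaves the single term \eqref{e:product}.

Formula \eqref{e:product} is inverted by
\begin{equation}\label{e:m}
m_{ij}=\frac{D_{ij}D_{i-1,j-1}}{D_{i-1,j}D_{i,j-1}},
\end{equation}
which gives the bijection. Finally, $D_{ij}(u)$ equals $u_{i,i+j}D_{i-1,j}(u)$ plus a polynomial in lexicographically earlier entries of $u$. So at most one matrix in $U_+(\RR)$ has a given normalised array of minors, and the last claim follows.
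\end{proof}

\begin{prop}\label{p:Q}
The map $u\mapsto D(u)$ is a bijection from $\UT_{n+1}(\RR_{>0})$ to the set of normalised arrays satisfying \eqref{e:Q} on $\Theta^\circ$. Its inverse is given by $c_j=D_{1j}$.
\end{prop}

\begin{proof}
For any Toeplitz matrix in $U_+$, the Desnanot--Jacobi identity for the submatrix $(c_{j+s-r})_{r,s=1}^{i+1}$ reads $D_{i+1,j}D_{i-1,j}=D_{ij}^2-D_{i,j-1}D_{i,j+1}$. This is \eqref{e:Q}.

Conversely, let $D$ be a normalised solution and $u$ the Toeplitz matrix with $c_j=D_{1j}$. Then $D$ and $D(u)$ both solve \eqref{e:Q}, and they agree for $i\le 1$ and for $j=0$. Since $D_{i-1,j}$ is invertible, \eqref{e:Q} determines row $i+1$ from rows $i$ and $i-1$. Hence $D(u)=D$, and $u$ is totally positive by Lemma~\ref{l:minors}.
\end{proof}

\begin{example}
For $n=3$, inverting $\Delta$ means finding the positive solution of
\[
D_{11}^2=D_{12}+D_{21},\qquad D_{12}^2=\Delta_1D_{11}+\Delta_2,\qquad D_{21}^2=\Delta_2+\Delta_3D_{11}.
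\]
\end{example}

\section{Parametrisation over $\R_{>0}$ and $\KK_{>0}$}\label{s:K}

\subsection{}
For a function $f$ on $\Theta$, define its horizontal and vertical averages on $\Theta^\circ$ by
\[
(Hf)_{ij}=\tfrac12(f_{i,j-1}+f_{i,j+1}),\qquad (Vf)_{ij}=\tfrac12(f_{i-1,j}+f_{i+1,j}).
\]

\begin{lemma}\label{l:Dirichlet}
For each $v\in\Theta^\circ$ let $F_v:\R^2\to\R$ satisfy
\begin{equation}\label{e:Lip}
|F_v(x,y)-F_v(x',y')|\le\max(|x-x'|,|y-y'|).
\end{equation}
Then every function $\partial\Theta\to\R$ has exactly one extension $f:\Theta\to\R$ such that
\[
f_v=F_v\big((Hf)_v,(Vf)_v\big)\qquad\text{for all }v\in\Theta^\circ.
\]
\end{lemma}

\begin{proof}
Put $C=(n+2)^2$ and $w_{ij}=C-i^2-j^2$. Then $0<w\le C$ on $\Theta$, and on $\Theta^\circ$ we have
\[
Hw=Vw=w-1\le(1-1/C)\,w.
\]
Give the set of all extensions the complete metric $\rho(f,g)=\max_v|f_v-g_v|/w_v$. Let $\Phi$ be the map that replaces each interior value $f_v$ by $F_v((Hf)_v,(Vf)_v)$. Since $|f-g|\le\rho(f,g)\,w$, condition \eqref{e:Lip} gives
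\[
|\Phi f-\Phi g|\le\rho(f,g)\max(Hw,Vw)\le(1-1/C)\,\rho(f,g)\,w\qquad\text{on }\Theta^\circ.
\]
So $\Phi$ is a contraction, and it has exactly one fixed point.
\end{proof}

Condition \eqref{e:Lip} holds for any $F$ that is weakly increasing in both variables and satisfies $F(x+s,y+s)=F(x,y)+s$. Every $F_v$ used below is of this kind.

\begin{proof}[Proof of Theorem~\ref{t:real}]
In terms of $f=\log D$, equation \eqref{e:Q} reads $f=\frac12\log(e^{2Hf}+e^{2Vf})$. By Proposition~\ref{p:Q} and Lemma~\ref{l:Dirichlet}, the map $(\Delta_1,\dotsc,\Delta_n)$ is a bijection onto $\R_{>0}^n$. Its domain is open in $\R^n$ by Lemma~\ref{l:minors}, so it is a homeomorphism by invariance of domain. The entries of $\Delta$ are obtained from the $\Delta_k$ by an invertible monomial substitution.
\end{proof}

\subsection{}
Over $\KK_{>0}$ we apply Lemma~\ref{l:Dirichlet} three times.

\begin{proof}[Proof of Theorem~\ref{t:K}]
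The $\Delta_k$ are polynomials, so they are continuous. By Proposition~\ref{p:Q} it suffices to show that any boundary values in $\KK_{>0}$ extend to exactly one solution $D:\Theta\to\KK_{>0}$ of \eqref{e:Q}, and that $D$ depends continuously on them. Write
\[
D_v=e^{\ell_v}t^{d_v}(1+z_v),\qquad \|z_v\|<1,
\]
so that $d$, $\ell$ and $z$ are prescribed on $\partial\Theta$. Equation \eqref{e:Q} becomes
\begin{equation}\label{e:z}
(1+z_{ij})^2=P_{ij}(1+z_{i,j-1})(1+z_{i,j+1})+Q_{ij}(1+z_{i-1,j})(1+z_{i+1,j}),
\end{equation}
where $P=e^{2(H\ell-\ell)}t^{2(Hd-d)}$ and $Q=e^{2(V\ell-\ell)}t^{2(Vd-d)}$.

\smallskip\noindent\emph{Valuations.}
Positive leading terms cannot cancel. So the two sides of \eqref{e:z} have the same valuation if and only if
\begin{equation}\label{e:tropQ}
d=\min(Hd,Vd)\qquad\text{on }\Theta^\circ.
\end{equation}
By Lemma~\ref{l:Dirichlet} there is exactly one such $d$, which we now fix.

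\smallskip\noindent\emph{Leading coefficients.}
Let $\sigma_v=1$ if $d_v=(Hd)_v$ and $\sigma_v=0$ otherwise, and define $\tau_v$ in the same way from $V$. By \eqref{e:tropQ} they are not both $0$. The two sides of \eqref{e:z} have the same leading coefficient if and only if
\[
\ell=\tfrac12\log\big(\sigma e^{2H\ell}+\tau e^{2V\ell}\big)\qquad\text{on }\Theta^\circ.
\]
By Lemma~\ref{l:Dirichlet} there is exactly one such $\ell$, which we also fix. Now $\|P_v\|,\|Q_v\|\le1$, and the constant terms $p_v,q_v$ of $P_v,Q_v$ are nonnegative real numbers with $p_v+q_v=1$.

\smallskip\noindent\emph{Higher terms.}
For $z\in\KK^\Theta$ put $Lz=z$ and $G(z)=0$ on $\partial\Theta$. At $(i,j)\in\Theta^\circ$, omitting the subscript $ij$, put
\begin{align*}
Lz&=z-p\,Hz-q\,Vz,\\
G(z)&=(P-p)(\tfrac12+Hz)+(Q-q)(\tfrac12+Vz)
+\tfrac12\big(Pz_{i,j-1}z_{i,j+1}+Qz_{i-1,j}z_{i+1,j}-z^2\big).
\end{align*}
Let $\zeta\in\KK^\Theta$ consist of the prescribed boundary values of $z$, extended by $0$. Then \eqref{e:z} and the boundary conditions together say that
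\[
Lz=G(z)+\zeta.
\]
Here $L$ is a real square matrix. It has trivial kernel by Lemma~\ref{l:Dirichlet} for $F_v(x,y)=p_vx+q_vy$, so it is invertible. As $L^{-1}$ has real entries, it does not increase the norm $\|z\|=\max_v\|z_v\|$.

Take any $r\in(0,1)$ that is at least $\|\zeta\|$ and at least every $\|P_v-p_v\|$ and $\|Q_v-q_v\|$. For $\|z\|,\|z'\|\le r$, the ultrametric inequality gives
\[
\|G(z)\|\le r,\qquad \|G(z)-G(z')\|\le r\|z-z'\|.
\]
So $z\mapsto L^{-1}(G(z)+\zeta)$ is a contraction of the complete ball $\|z\|\le r$. Since $r$ may be arbitrarily close to $1$, there is exactly one solution with $\|z\|<1$. Thus $D$ exists and is unique.

\smallskip\noindent\emph{Continuity.}
The boundary values with given leading terms form an open set, on which $d,\ell,L,G$ do not vary. If $z,z'$ are the solutions for $\zeta,\zeta'$, then $\|z-z'\|\le\max(r\|z-z'\|,\|\zeta-\zeta'\|)$ for some $r<1$. Hence $\|z-z'\|\le\|\zeta-\zeta'\|$.
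\end{proof}

\begin{remark}
The version for $GL_{n+1}$ in \cite[Theorem 3.1]{R25} concerns the map $cu\mapsto c\,\Delta(u)$ with $c\in\KK_{>0}$. It follows from Theorem~\ref{t:K}, since $\det(c\,\Delta(u))=c^{n+1}$ and $c\mapsto c^{n+1}$ is a homeomorphism of $\KK_{>0}$, with inverse given by the binomial series.
\end{remark}

\section{Parametrisation over $\Rmin$}\label{s:trop}

\subsection{Min-ideal fillings}
Let $M=(M_{ij})$ be a real array indexed by $i,j\ge 1$ with $i+j\le n+1$. It is a \emph{min-ideal filling} if \eqref{e:minideal} holds on $\Theta^\circ$. In a finite or infinite min-ideal filling, the rows and columns are weakly increasing.

\begin{lemma}\label{l:step}
Suppose $M_{kj}<M_{k,j+1}$ in a finite or infinite min-ideal filling. Then $M_{kj}=M_{ij}<M_{i,j+1}$ for all $i\ge k$ for which $M_{i,j+1}$ is defined.
\end{lemma}

\begin{proof}
Condition \eqref{e:minideal} forces $M_{k+1,j}=M_{kj}<M_{k,j+1}\le M_{k+1,j+1}$. Now use induction.
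\end{proof}

The tropical form of \eqref{e:product} is
\begin{equation}\label{e:sum}
d_{ij}=\sum_{k\le i,\ l\le j}M_{kl}.
\end{equation}
It identifies arrays $M$ with functions $d:\Theta\to\R$ that vanish on both axes.

\begin{prop}\label{p:minideal}
An array $M$ is a min-ideal filling if and only if $d$ satisfies \eqref{e:tropQ}.
\end{prop}

\begin{proof}
Consider the second differences
\begin{align*}
X_{ij}&=d_{i,j-1}-2d_{ij}+d_{i,j+1}=\sum_{k\le i}(M_{k,j+1}-M_{kj}),\\
Y_{ij}&=d_{i-1,j}-2d_{ij}+d_{i+1,j}=\sum_{l\le j}(M_{i+1,l}-M_{il}),
\end{align*}
and note that $X_{0j}=Y_{i0}=0$. Equation \eqref{e:tropQ} says that $\min(X,Y)=0$ on $\Theta^\circ$.

Let $M$ be a min-ideal filling. Then $X,Y\ge0$. By Lemma~\ref{l:step}, $X_{ij}>0$ implies $M_{ij}<M_{i,j+1}$. Symmetrically, $Y_{ij}>0$ implies $M_{ij}<M_{i+1,j}$. These cannot both hold, so $\min(X,Y)=0$.

Conversely, suppose $\min(X,Y)=0$. Second differences in $i$ and in $j$ commute, so
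\[
X_{i-1,j}-2X_{ij}+X_{i+1,j}=Y_{i,j-1}-2Y_{ij}+Y_{i,j+1}\qquad(i,j\ge1,\ i+j<n).
\]
All values of $X$ and $Y$ are nonnegative and one of $X_{ij},Y_{ij}$ is zero, so both sides are nonnegative. The sequence $X_{0j},X_{1j},\dotsc,X_{n-j,j}$ is therefore convex. It begins with $0\le X_{1j}$, so it is weakly increasing. Its increments are the numbers $M_{i,j+1}-M_{ij}$. Arguing in the same way for $Y$, we obtain
\[
0\le M_{i,j+1}-M_{ij}\le X_{ij},\qquad 0\le M_{i+1,j}-M_{ij}\le Y_{ij}
\]
on $\Theta^\circ$. One of the two upper bounds is zero, and \eqref{e:minideal} follows.
\end{proof}

\begin{cor}\label{c:anyR}
Let $\RR_{>0}$ have a valuation, and let $u\in\UT_{n+1}(\RR_{>0})$. Then the valuations of the standard coordinates of $u$ form a min-ideal filling.
\end{cor}

\begin{proof}
Applying $\Val$ to \eqref{e:product} and \eqref{e:Q} gives \eqref{e:sum} and \eqref{e:tropQ} for $d=\Val D(u)$.
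\end{proof}

\subsection{Proof of Theorem~\ref{t:trop}}
We work first in standard coordinates. Every point of $\UT_{n+1}(\Rmin)$ is a min-ideal filling by Corollary~\ref{c:anyR}. Conversely, let $M$ be a min-ideal filling, with partial sums $d$ as in \eqref{e:sum}. By Theorem~\ref{t:K} there is a $u\in\UT_{n+1}(\KK_{>0})$ with $\Delta_k(u)=t^{d_{k,n+1-k}}$ for all $k$. Then $\Val D(u)$ and $d$ both solve \eqref{e:tropQ}, with the same boundary values. They are equal by Lemma~\ref{l:Dirichlet}, so $u$ tropicalises to $M$. Thus $\UT_{n+1}(\Rmin)$ is the set of min-ideal fillings.

The Lusztig weight of $M$ is $\lambda=\sum M_{ij}(\ep_i-\ep_{n+2-j})$. The term indexed by $(i,j)$ contributes to $\lambda_1+\dotsb+\lambda_k$ exactly when $i\le k<n+2-j$. Hence
\begin{equation}\label{e:weight}
\lambda_1+\dotsb+\lambda_k=d_{k,n+1-k}\qquad(0\le k\le n+1).
\end{equation}
So prescribing $\lambda\in\mathfrak h^*_\R$ is the same as prescribing the boundary values of $d$. By Proposition~\ref{p:minideal} and Lemma~\ref{l:Dirichlet}, there is exactly one min-ideal filling of each weight.

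In terms of root labels, \eqref{e:minideal} reads $M_{\ep_a-\ep_b}=\min(M_{\ep_{a+1}-\ep_b},M_{\ep_a-\ep_{b-1}})$ for $b-a\ge2$. By induction on $b-a$, this condition and the condition $M_{\alpha+\beta}=\min(M_\alpha,M_\beta)$ of the theorem are each equivalent to
\[
M_{\ep_a-\ep_b}=\min_{a\le k<b}M_{\ep_k-\ep_{k+1}}\qquad\text{for all }a<b.
\]

It remains to change the reduced word, compare \cite[Proposition 5.5.6]{Lud}. If $M_{\alpha+\beta}=\min(M_\alpha,M_\beta)$, then \eqref{e:braid} sends the valuations $(M_\alpha,M_{\alpha+\beta},M_\beta)$ to $(M_\beta,M_{\alpha+\beta},M_\alpha)$. The labels are reversed too, so each root keeps its coordinate. Commutation moves also have this property. By induction on the number of moves from the standard word, $M^{\mathbf i}_\alpha=M_\alpha$ for all $\mathbf i$. \qed

\section{The tropical Edrei theorem and weight asymptotics}\label{s:inf}

\begin{proof}[Proof of Theorem~\ref{t:inf}]
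For $(\bigA,\bigB)\in\Omega$ the numbers $\min(A_i,B_j)$ are real. They satisfy \eqref{e:minideal} because both sequences are weakly increasing.

(1) If $(\bigA,\bigB)\in\Omega_\star$ and $M=\mathbb E(\bigA,\bigB)$, then $\sup A_i=\sup B_j$ implies
\begin{equation}\label{e:sup}
A_i=\sup_jM_{ij},\qquad B_j=\sup_iM_{ij}.
\end{equation}
So $\mathbb E$ is injective on $\Omega_\star$.

Now let $M\in\Imin_\infty$ be arbitrary, and define $\bigA,\bigB$ by \eqref{e:sup}. These sequences are weakly increasing with the same supremum, and $M_{ij}\le\min(A_i,B_j)$. If $M_{ij}<A_i$, take the least $l\ge j$ with $M_{il}<M_{i,l+1}$. By Lemma~\ref{l:step}, column $l$ is constant from row $i$ on. Hence $M_{ij}=M_{il}=B_l\ge B_j$. So $M_{ij}=\min(A_i,B_j)$ in all cases, and $\mathbb E$ is surjective.

By \eqref{e:sup}, row $i$ is bounded if and only if $A_i$ is real. It is eventually constant if and only if it attains $A_i$, that is, if and only if $B_j\ge A_i$ for some $j$. The same applies to columns, and (1) follows.

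(2) Taking differences in \eqref{e:weight} gives
\[
\lambda^{(n+1)}_i=\sum_{l\le n+1-i}M_{il}-\sum_{k<i}M_{k,n+2-i},\qquad
-\lambda^{(n+1)}_{n+2-j}=\sum_{k\le n+1-j}M_{kj}-\sum_{l<j}M_{n+2-j,l}.
\]
In the first formula $M_{il}\to A_i$ as $l\to\infty$, so the first sum is $nA_i+o(n)$. The second sum has $i-1$ terms, all in the bounded interval $[M_{11},A_i]$. Hence $\lambda^{(n+1)}_i/n\to A_i$. The second formula gives the other limit in the same way.
\end{proof}

\section{Lifting infinite min-ideal fillings}\label{s:lift}

The set $\UT_\infty(\RR_{>0})$ consists of the infinite Toeplitz matrices whose top left block of size $n+1$ lies in $\UT_{n+1}(\RR_{>0})$ for every $n$. By Lemma~\ref{l:minors}, this means that all $D_{ij}$ lie in $\RR_{>0}$. The standard coordinates \eqref{e:m} do not depend on $n$, and the tropicalisation of $\UT_\infty(\RR_{>0})$ is the set of arrays $(\Val m_{ij})_{i,j\ge1}$ that occur.

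Let $a=(a_r)$ and $b=(b_s)$ be sequences of variables. Let $S_{ij}(a,b)$ be the minor $D_{ij}$ of the Toeplitz matrix with generating function
\begin{equation}\label{e:gen}
\sum_kc_kx^k=\frac{\prod_s(1+b_sx)}{\prod_r(1-a_rx)}.
\end{equation}
We use two standard facts about Schur functions. The first is the Jacobi--Trudi expansion $\det(c_{\mu_r+s-r})=\sum_{\nu\subseteq\mu}s_\nu(a)s_{\mu'/\nu'}(b)$, see \cite[Sections I.3 and I.5]{Mac}. The second is that a skew Schur function is unchanged when its diagram is rotated by $180^\circ$ \cite[Exercise 7.56]{Stanley}. For the rectangle $\mu=(j^i)$ they give
\begin{equation}\label{e:Schur}
S_{ij}(a,b)=\sum_{\nu\subseteq(j^i)}s_\nu(a)\,s_{\nu^*}(b),\qquad \nu^*_s=i-\nu'_{j+1-s}\quad(1\le s\le j).
\end{equation}
In particular $S_{ij}$ has nonnegative integer coefficients.

\begin{lemma}\label{l:weight}
Let $(\bigA,\bigB)\in\Omega$. Give $a_r$ the weight $A_r$ and $b_s$ the weight $B_s$. Then the least weight of a monomial of $S_{ij}$ is $d_{ij}=\sum_{r\le i,\,s\le j}\min(A_r,B_s)$.
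\end{lemma}

\begin{proof}
The entries in row $r$ of a semistandard tableau are at least $r$. So $a^\nu b^{\nu^*}$ is a monomial of least weight in the $\nu$-term of \eqref{e:Schur}. To find its weight, write $A_r$ in the last $\nu_r$ boxes of row $r$ of the $i\times j$ rectangle. This leaves $\nu^*_s$ boxes in column $s$, in which we write $B_s$. The weight is the sum of all the entries, so it is at least $d_{ij}$. Equality holds for the partition $\nu_r=\#\{s\le j\mid B_s\ge A_r\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lift}]
The tropicalisation lies in $\Imin_\infty$ by Corollary~\ref{c:anyR}. Conversely, write $M\in\Imin_\infty$ as $\mathbb E(\bigA,\bigB)$ using Theorem~\ref{t:inf}. As in \cite{R25}, substitute $a_r=2^{-r}t^{A_r}$ and $b_s=2^{-s}t^{B_s}$ in \eqref{e:gen}, where $t^\infty=0$.

By Lemma~\ref{l:weight}, $t^{-d_{ij}}S_{ij}$ becomes a sum of terms $\kappa t^e$ with $\kappa>0$ and $e\ge0$, at least one of which has $e=0$. The coefficients $\kappa$ have finite sum, since $s_\nu(\frac12,\frac14,\dotsc)\le(\frac12+\frac14+\dotsb)^{|\nu|}=1$. So the series converges uniformly on $[0,1]$ to a positive continuous function. Hence $S_{ij}\in\Cpos$ and $\Val S_{ij}=d_{ij}$. The Toeplitz matrix with entries $c_j=S_{1j}$ therefore lies in $\UT_\infty(\Cpos)$, and \eqref{e:m} gives $\Val m_{ij}=\min(A_i,B_j)=M_{ij}$.
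\end{proof}

\begin{remark}
Lemma~\ref{l:weight} also interprets $(\bigA,\bigB)$ as valuations of Schoenberg parameters over a general semifield, as in \cite[Theorem 6 and Section 10]{R25}. Let $\RR_{>0}\cup\{0\}$ be a Hausdorff topological semiring with a continuous valuation. Let $a,b$ be sequences in it with valuations $(\bigA,\bigB)\in\Omega$. Suppose that each $S_{ij}$, evaluated on the first $N$ terms of $a$ and $b$, converges in $\RR_{>0}$ as $N\to\infty$. Equation \eqref{e:Q} involves no subtraction, so it holds for the limits. By Proposition~\ref{p:Q} they are the minors of a matrix in $\UT_\infty(\RR_{>0})$, whose generating function is \eqref{e:gen}. For $N\ge\max(i,j)$ the $N$-th approximation to $S_{ij}$ has valuation $d_{ij}$, and hence so does the limit. Thus again $\Val m_{ij}=\min(A_i,B_j)$.
\end{remark}

\end{document}
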